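\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inndiag}{Inndiag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\St}{St}
\newcommand{\Sz}{{}^2\mathrm B_2}
\newcommand{\Ree}{{}^2\mathrm G_2}
\newcommand{\tri}{{}^3\mathrm D_4}
\newcommand{\Tits}{{}^2\mathrm F_4(2)'}
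\newcommand{\F}{\mathbb F}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}

\begin{document}

\title{Normal subsets whose squares consist of $p$-elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime and let $A$ be a normal subset of a finite group such that $A^2$ consists of $p$-elements. Parker and Saunders proved that $\gen A$ is soluble when the members of $A$ have order $p$. We remove all assumptions on the members of $A$. For odd $p$, the group $\gen A$ is always soluble. For $p=2$ it need not be, and the non-abelian composition factors which can occur are exactly the groups $\PSL_2(3^{2^m})$, $m\ge1$. For odd $p$ we also extend the structure theorem of Parker and Saunders to elements of order $p^n$.
\end{abstract}

\maketitle

\section{Introduction}

A subset $A$ of a finite group $G$ is \emph{normal} if it is a union of conjugacy classes. The sets $A^2=\{ab\mid a,b\in A\}$ and $A^{-1}A$ are then normal as well, and restrictions on them often force $\gen A$ to be soluble. Guralnick and Navarro \cite{GN} proved solubility when $A$ and $A^2$ are both conjugacy classes. Extending work of Guralnick and Robinson \cite{GR} and of Guralnick and Malle \cite{GM} on the Baer--Suzuki Theorem, Tong-Viet \cite{TV} showed that if $A$ is any conjugacy class and $A^{-1}A$ consists of $p$-elements, then $A$ is central modulo $O_p(G)$.

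The corresponding problem for $A^2$ was taken up by Parker and Saunders \cite{PS}. They assume that $A$ consists of elements \emph{of order $p$} and that $A^2$ consists of $p$-elements. They prove that $Q=\gen A$ is soluble and that, when $O_p(G)=1$, the quotient $Q/F(Q)$ is an elementary abelian $p$-group. We determine what happens with no hypothesis on the elements of $A$. The proof depends on the classification of finite simple groups.

\begin{mainthm}\label{thm:A}
Let $p$ be a prime and let $A$ be a normal subset of a finite group $G$ such that $A^2$ consists of $p$-elements. Put $Q=\gen A$.
\begin{enumerate}[\rm(i)]
\item If $p$ is odd, then $Q$ is soluble.
\item If $p=2$, then every non-abelian composition factor of $Q$ is isomorphic to $\PSL_2(3^{2^m})$ for some $m\ge1$. Each of these groups occurs, even with $A$ a conjugacy class of $2$-elements.
\item Suppose that $p$ is odd, $O_p(G)=1$, $n\ge1$ and $a^{p^n}=1$ for all $a\in A$. Then $a^{p^{n-1}}F(Q)\in O_p(Q/F(Q))$ for all $a\in A$, and $Q$ has Fitting height at most $2n$. If $n=1$, then $Q/F(Q)$ is an elementary abelian $p$-group.
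\end{enumerate}
\end{mainthm}

The case $n=1$ of (iii) is the structure theorem of \cite{PS}. The simplest example for (ii) is a class of elements of order $8$ in a subgroup of index $2$ in $\mathrm M_{10}\wr \Sym(2)$. The exceptional groups are those which Lucchini and Otmen \cite{LO} found to have a coset of automorphisms consisting of $2$-elements.

Part (i) is best possible in two senses. Every soluble group embeds in some such $Q$ with $O_p(Q)=1$ (Proposition~\ref{prop:examples}). Also, ``$p$-elements'' cannot be weakened to ``elements of odd order'': as noted in \cite{PS2}, the square of a class of $5$-cycles in $\Alt(5)$ contains no involution. The main theorem of \cite{PS2} gives solubility under a different hypothesis, namely that $A$ consists of elements of odd order and that each member of $A^2$ generates the same cyclic group as some member of $A$.

Since $A$ is arbitrary, Theorem~\ref{thm:A} also applies to higher powers.

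\begin{Cor}\label{cor:even}
Let $A$ be a normal subset of a finite group and let $k\ge2$ be even. If $A^k$ consists of $p$-elements, then $\gen A$ is soluble for odd $p$, and for $p=2$ its non-abelian composition factors have the form $\PSL_2(3^{2^m})$.
\end{Cor}

\begin{Cor}\label{cor:eight}
Let $A$ be a normal subset of a finite group such that $A^2$ consists of $2$-elements. If no member of $A$ has order divisible by $8$, then $\gen A$ is soluble.
\end{Cor}

Two questions are left open. We do not treat odd $k$ in Corollary~\ref{cor:even}. And for $n\ge2$ we do not know whether the bound $2n$ in (iii) is sharp; our examples have Fitting height $n+1$.

Section~\ref{sec:prelim} collects general lemmas, and Section~\ref{sec:sol} deals with soluble groups. Section~\ref{sec:red} reduces parts (i) and (ii) of Theorem~\ref{thm:A} to the following statement, which has no exceptions.

\begin{Thm}\label{thm:main}
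Let $N$ be a non-abelian finite simple group, let $1\ne a\in\Aut(N)$ and let $p$ be a prime. Then $aa^g$ is not a $p$-element for some $g\in N$.
\end{Thm}

For $a$ of order $p$ this is contained in \cite{PS}, and for $a$ of order $p\ge5$ it also follows from the work of Guralnick, Malle and Tiep \cite{GMT}. For $a$ real in $N\gen a$ it follows from \cite{TV}. We use the results of \cite{PS} and \cite{TV}, and we follow \cite{PS} in inducting through parabolic subgroups and in bringing in Gow's work \cite{Gow}. Groups of Lie type are treated in Section~\ref{sec:Lie}. The other simple groups are treated in Section~\ref{sec:other}, using data from the Atlas \cite{Atlas}. The proofs are completed in Section~\ref{sec:proofs}.

\section{Preliminary results}\label{sec:prelim}

All groups are finite, and $1$ counts as a $p$-element. We call $(G,a)$ a \emph{$p$-pair} if $a\in G$ and the product of any two conjugates of $a$ is a $p$-element. Then $a^2$ is a $p$-element, so $a$ has order $p^j$ or $2p^j$. The property passes to quotients and to subgroups containing $a$, and hence to the action of $a$ on any $a$-invariant section.

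\begin{Lem}\label{lem:real}
Let $(G,a)$ be a $p$-pair and put $C=C_G(a^2)$. Then $[C,a]\le O_p(C)$. If $a$ is real in $G$, then $[G,a]\le O_p(G)$.
\end{Lem}

\begin{proof}
By \cite[Theorem 1.1]{TV}, if $x\in H$ and $[x,h]$ is a $p$-element for all $h\in H$, then $[H,x]\le O_p(H)$. For $g\in C$, the element $[a,g]=a^{-2}(aa^g)$ is a product of two commuting $p$-elements. If $a$ is real and $g\in G$, then $[a,g]=a^{-1}a^g$ is a product of two conjugates of $a$.
\end{proof}

The counting argument in the next lemma is in the spirit of \cite{GN}.

\begin{Lem}\label{lem:coprime}
Let $(G,a)$ be a $p$-pair and let $U$ be an $a$-invariant $p'$-section of $G$.
\begin{enumerate}[\rm(i)]
\item $C_U(a^2)=C_U(a)$.
\item $a^2$ acts fixed-point-freely on $[U,a]$, and hence on every $a$-invariant section of $[U,a]$.
\item If $U$ is nilpotent and $a^2$ centralizes $Z(U)$, then $a$ centralizes $U$.
\item If $U=U_1\times U_2$ and $a$ interchanges $U_1$ and $U_2$, then $C_U(a^2)=1$ and $U=[U,a]$.
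\end{enumerate}
\end{Lem}

\begin{proof}
Put $D=\{[a,u]\mid u\in U\}$. Then $1\in D=D^a$, $a^U=aD$ and $(a^U)^2=a^2D^2$. By Sylow's Theorem, every $p$-element of $a^2U$ is $U$-conjugate to $a^2$. Thus
\[|D|\le|D^2|\le|U:C_U(a^2)|\le|U:C_U(a)|=|D|.\]
This proves (i) and shows that $D$ is the subgroup $[U,a]$. Since $a^2D$ consists of $p$-elements, (ii) follows. In (iii), the normal subgroup $[U,a]$ meets $Z(U)$ trivially by (ii), so it is trivial. In (iv), part (i) gives $C_{U_i}(a^2)\le U_1\cap U_2=1$.
\end{proof}

\begin{Lem}\label{lem:abelian}
Let $(G,a)$ be a $p$-pair and let $V$ be an abelian normal $p'$-subgroup of $G$. If $b,b'\in a^G$, then $[V,b][V,b']=[V,bb']$.
\end{Lem}

\begin{proof}
Clearly $[V,bb']\le[V,b][V,b']$. The set $b^V(b')^V=[V,b]\,bb'\,[V,b']$ consists of $p$-elements. Modulo $[V,bb']$, the $p$-element $bb'$ centralizes $V$, so $[V,b]$ and $[V,b']$ have trivial image.
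\end{proof}

Part (ii) of the following lemma is a twisted form of \cite[Lemma 2.1]{PS}.

\begin{Lem}\label{lem:wreath}
Let $(G,a)$ be a $p$-pair. Suppose that $H_1\times\dots\times H_n$ is a section of $G$ with trivial centre, where $n\ge2$ and $a$ permutes the factors cyclically. Identify $H=H_1$ with $\Inn(H)$, and let $\alpha\in\Aut(H)$ be induced by $a^n$.
\begin{enumerate}[\rm(i)]
\item If $n$ is even, then $\alpha H$ consists of $p$-elements.
\item If $n$ is odd, then $\alpha[u,v]\alpha$ is a $p$-element for all $u,v\in H$.
\end{enumerate}
\end{Lem}

\begin{proof}
Work in $\Aut(H)\wr\gen\tau$, where $(x_i)\tau(y_i)\tau=(x_iy_{i+1})\tau^2$ and $a=(\alpha,1,\dots,1)\tau$. If $y_1\in\alpha H$, $y_2,\dots,y_n\in H$ and $y_1\cdots y_n\in\alpha^H$, then $b=(y_1,\dots,y_n)\tau$ is $H^n$-conjugate to $a$.

For even $n$, take $b=(\alpha h^{-1},h,1,\dots,1)\tau$ with $h\in H$. Then $(ab)^{n/2}$ induces $\alpha h$ on $H_1$. For odd $n$, take
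\[b=(v^{-1}uv\alpha v^{-1},\,u^{-1},\,v,\,1,\dots,1)\tau .\]
Here $y_1y_2y_3=\alpha^{v^{-1}u^{-1}v}$, and $(ab)^n$ induces $\alpha y_2y_1y_3=\alpha[u,v]\alpha$ on $H_1$.
\end{proof}

\begin{Thm}[Lucchini--Otmen {\cite[Section 3]{LO}}]\label{thm:LO}
Let $S$ be a non-abelian simple group and let $\alpha\in\Aut(S)$. The coset $\alpha S$ consists of $p$-elements if and only if $p=2$, $S=\PSL_2(q)$ with $q=3^{2^m}$ and $m\ge1$, and $\alpha=x\phi^i$, where $x\in\PGL_2(q)\setminus S$, $\phi$ is the Frobenius automorphism and $i$ is odd.
\end{Thm}

Now let $G=N\gen a$ be almost simple with socle $N$. Let $\Theta$ be the set of $a$-invariant irreducible characters of $N$. Fix an extension to $G$ of each $\theta\in\Theta$, again written $\theta$, extending $1_N$ trivially. The other irreducible characters of $N$ contribute nothing to the structure constant formula. So the probability that the product of two random conjugates of $a$ equals a given $g\in Na^2$ is
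\begin{equation}\label{eq:prob}
\frac1{|N|}\sum_{\theta\in\Theta}\frac{\theta(a)^2\theta(g^{-1})}{\theta(1)}.
\end{equation}
Put $c=|C_N(a)|$, let $d$ be the least degree of a non-trivial irreducible character of $N$, and let $\delta$ be the proportion of $p$-elements in $Na^2$. The inequality below is the usual mixing estimate for quasirandom groups (compare \cite{Gowers}).

\begin{Lem}\label{lem:mix}
If $(G,a)$ is a $p$-pair, then
\[\frac1\delta-1\le\sum_{1\ne\theta\in\Theta}\frac{|\theta(a)|^4}{\theta(1)^2}\le\frac{(c-1)^2}{d^2}.\]
If $p$ is odd, then $\delta\le\frac12$, unless $p=3$ and $N\cong\PSL_2(3^{3^m})$.
\end{Lem}

\begin{proof}
The members of $\Theta$ are orthonormal on $Na^2$. So the sum of the squares of the probabilities \eqref{eq:prob} is $|N|^{-1}\sum_\theta|\theta(a)|^4/\theta(1)^2$. At most $\delta|N|$ of these probabilities are non-zero, and the Cauchy--Schwarz inequality gives the first bound. The second follows from $\sum_\theta|\theta(a)|^2=c$.

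Let $P$ be a Sylow $p$-subgroup of $N\gen{a^2}$ with $p$ odd. Outside the stated exception, $P$ is not self-normalizing \cite[Theorem 1.1]{GMN}. So $P$ has at most $|N:P\cap N|/2$ conjugates, and each meets $Na^2$ in $|P\cap N|$ elements.
\end{proof}

The last lemma of this section is of Hall--Higman type. The use of a fixed-point-free automorphism to exclude the exceptional case goes back to Gross \cite{Gross}.

\begin{Lem}\label{lem:HH}
Let $p$ be odd, let $s\ne p$ be a prime, and let $\gen a$ of order $p^n>1$ act on an $s$-group $E$ with $C_E(a)=1$. Put $z=a^{p^{n-1}}$. Let $M$ be an $E\gen a$-module over an algebraically closed field of characteristic different from $s$. If $[E,z]$ acts non-trivially on $M$, then $M$ has a non-zero free $\gen a$-summand.
\end{Lem}

\begin{proof}
We may assume that $E$ is faithful on $M$, and minimal subject to being $a$-invariant with $[E,z]\ne1$. By \cite[Theorem 5.3.7]{Gorenstein}, $E$ is elementary abelian or special, $a$ is irreducible on $W=E/\Phi(E)$, and $z$ is fixed-point-free on $W$ and trivial on $\Phi(E)$. Pass to a composition factor of $M$ on which $E$ is non-trivial. It is induced from an $E\gen b$-module $M_0$ which is irreducible for $E$, where $\gen b\le\gen a$ has order $p^m$, say. It suffices to find a free $\gen b$-summand of $M_0$, so assume that $m\ge1$.

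Then $z$ centralizes the centre of $E/C_E(M_0)$, so this group is extraspecial, of order $s^{2k+1}$ say. Moreover $\gen b$ is semiregular on the non-trivial elements of its Frattini quotient. By the theorems of Hall--Higman and Shult \cite{HH,Shult}, $M_0$ has a free summand unless $s^k+1=p^m$.

In that case $s=2$, and $\dim W$, the order of $2$ modulo $p^n$, equals $2kp^{n-m}$. Let $\mu$ be the linear character by which $\Phi(E)$ acts on $M_0$. The alternating form $\mu([x,y])$ on $W$ has rank $2k$. The radicals of its $p^{n-m}$ conjugates under a transversal to $\gen b$ in $\gen a$ intersect trivially, since $W$ is irreducible. Their ranks add up to $\dim W$, so the product of these forms is non-degenerate. Hence the product of the corresponding conjugates of $\mu$ is a non-trivial $a$-invariant character of $\Phi(E)$. This contradicts $C_E(a)=1$.
\end{proof}

\section{The structure of $\gen A$ in the soluble case}\label{sec:sol}

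For the next two results, $p$ is odd, $(G,a)$ is a $p$-pair, $G$ is soluble, $O_p(G)=1$ and $a$ has order $p^n>1$. Put $z=a^{p^{n-1}}$ and $\ov G=G/F(G)$. By Gasch\"utz's Theorem, the $p'$-group $V=F(G)/\Phi(G)$ is a faithful completely reducible $\ov G$-module, possibly of mixed characteristic.

\begin{Lem}\label{lem:central}
The element $\ov z$ centralizes every abelian $p$-subgroup $B$ of $\ov G$ which is normalized by $\ov a$.
\end{Lem}

\begin{proof}
Let $u\in[B,\ov a]$. Then $\ov au$ and $u^{-1}\ov a$ are conjugates of $\ov a$ with product $\ov a^2$. Lemma~\ref{lem:abelian} gives $[V,\ov au]\le[V,\ov a]$, and therefore $[V,u]\le[V,\ov a]$.

Extend scalars in each primary component of $V$ and decompose it into weight spaces for $B$. If $\ov z$ moves a weight $\mu$, then $\mu$ lies in a regular $\gen{\ov a}$-orbit, so its weight space is not contained in $[V,\ov a]$. Hence $\mu(u)=1$ for all $u\in[B,\ov a]$. This says that $\ov a$ fixes $\mu$, which is absurd. Thus $\ov z$ fixes all weights, and so it centralizes $B$.
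\end{proof}

\begin{Prop}\label{prop:sol}
We have $\ov z\in O_p(\ov G)$.
\end{Prop}

\begin{proof}
We first show that $\ov z$ centralizes $O_s(\ov G)$ for every prime $s\ne p$. Suppose not, and put $E=[O_s(\ov G),\ov a]$. Then $C_E(\ov a)=1$ by Lemma~\ref{lem:coprime}(ii), and $[E,\ov z]\ne1$. Since $E$ is faithful on $O_{s'}(V)$, Lemma~\ref{lem:HH} provides a non-trivial fixed point of $a$ in $[V,E]$. But if $K$ is the preimage of $E$ in $G/\Phi(G)$, then $K$ is a $p'$-group and $[V,E]\le[K,a]$. This contradicts Lemma~\ref{lem:coprime}(ii).

Put $W=O_p(\ov G)$ and suppose that $\ov z\notin W$. Then $\ov z$ acts non-trivially on $O_s(\ov G/W)$ for some $s\ne p$. Put $E=[O_s(\ov G/W),\ov a]$, so that again $C_E(\ov a)=1$ and $[E,\ov z]\ne1$. By the first paragraph, the preimage of $[E,\ov z]$ centralizes $O_{p'}(F(\ov G))$. If $[E,\ov z]$ were trivial on $W/\Phi(W)$, the $s$-elements of this preimage would centralize $F(\ov G)$ and so lie in $O_s(\ov G)$. Then $[E,\ov z]=[E,\ov z,\ov z]=1$, which is false.

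So Lemma~\ref{lem:HH} applies to $W/\Phi(W)$, and as $p\ge3$ it gives $[W,\ov z,\ov z]\ne1$. On the other hand, Lemma~\ref{lem:central} places $\ov z$ in a maximal abelian normal subgroup of $W\gen{\ov a}$, so $[W,\ov z,\ov z]=1$.
\end{proof}

\begin{Prop}\label{prop:examples}
Let $p$ be a prime. Every soluble group embeds in a soluble group $Q=\gen A$ such that $O_p(Q)=1$, $A$ is a normal subset, and $A\cup A^2$ consists of $p$-elements. For odd $p$ and any $n\ge1$, there is such a group $Q$ of Fitting height $n+1$ in which the members of $A$ have order $p^n$.
\end{Prop}

\begin{proof}
Suppose that $Q=K\gen a$, where $K$ is normal and all elements of $aK\cup a^2K$ have order dividing $p^e$. Let $\ell$ be a prime and let $M$ be the regular $Q$-module over a sufficiently large finite field of characteristic $\ell$. If $\ell=p$, put $a_1=a$. Otherwise put $a_1=a\zeta$, where $\zeta$ is a scalar of order $p^{e+1}$, or $2^{e+2}$ if $p=2$; then every element of $a_1K\cup a_1^2K$ is fixed-point-free on $M$. Put $K_1=MK$ and $Q_1=K_1\gen{a_1}$. In both cases $a_1K_1\cup a_1^2K_1$ consists of $p$-elements, and $K_1$ contains $C_\ell\wr K$. If $\ell\ne p$, then $O_p(Q_1)=1$.

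Start from the trivial group, iterate, and take $A$ to be the final coset $aK$. Every soluble group embeds in an iterated wreath product of groups of prime order, which gives the first claim. For the second, take $n$ steps, alternating between two primes different from $p$.
\end{proof}

\section{The reduction to almost simple groups}\label{sec:red}

\begin{Lem}\label{lem:components}
In the situation of Lemma~\ref{lem:wreath}, suppose that $H$ is non-abelian simple. Then $n$ is even and $(p,H,\alpha)$ is as in Theorem~\ref{thm:LO}. In particular, $8$ divides the order of $a$.
\end{Lem}

\begin{proof}
Every element of $H$ is a commutator \cite{LOST}. So if $n$ is odd, $\alpha^2H$ consists of $p$-elements. This is impossible, because the cosets in Theorem~\ref{thm:LO} are not squares in $\Out(H)$. Hence $n$ is even and Theorem~\ref{thm:LO} applies to $\alpha H$. Finally, $4$ divides the order of $\alpha$. This is clear for $m\ge2$, and for $m=1$ it holds because $\mathrm M_{10}\setminus\Alt(6)$ contains no involution.
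\end{proof}

\begin{Lem}\label{lem:reduction}
Let $A$ be a normal subset of a group such that $A^2$ consists of $p$-elements, and let $S$ be a non-abelian composition factor of $\gen A$. If Theorem~\ref{thm:main} holds for $S$, then $p=2$, $S\cong\PSL_2(3^{2^m})$, and $A$ contains an element of order divisible by $8$.
\end{Lem}

\begin{proof}
Take a chief factor of $\gen A$ which is a direct power of $S$. Some $a\in A$ fails to centralize one of its simple factors. By Theorem~\ref{thm:main} for $S$, the element $a$ does not normalize that factor. Now apply Lemma~\ref{lem:components}.
\end{proof}

Throughout Sections~\ref{sec:Lie} and~\ref{sec:other}, $(N,a,p)$ is a counterexample to Theorem~\ref{thm:main} with $|N|$ minimal. Put $G=N\gen a$ and $A=a^G=a^N$, so that $(G,a)$ is a $p$-pair. We keep the notation $c$, $d$ and $\delta$ of Lemma~\ref{lem:mix}.

\begin{Lem}\label{lem:min}
\begin{enumerate}[\rm(i)]
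\item The element $a$ is not real in $G$ and does not have order $p$. In particular, $a^2\ne1$.
\item The element $a$ centralizes every proper non-abelian simple section of $N$ which it normalizes.
\item Let $a\in H\le G$ with $N\not\le H$. If $p$ is odd, or if $H$ has no composition factor $\PSL_2(3^{2^m})$, then $a$ lies in the soluble radical of $H$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:real} and \cite[Theorem A]{PS}. Parts (ii) and (iii) follow from the minimality of $|N|$ and Lemma~\ref{lem:reduction}.
\end{proof}

\section{Groups of Lie type}\label{sec:Lie}

In this section $N$ has Lie type in characteristic $r$, and is not $\Alt(5)$, $\Alt(8)$ or $\Tits$. We regard $\PSL_3(2)$, $\Sp_4(2)'$, $\mathrm G_2(2)'$, $\Ree(3)'$ and $\PSp_4(3)$ as $\PSL_2(7)$, $\PSL_2(9)$, $\PSU_3(3)$, $\PSL_2(8)$ and $\PSU_4(2)$ respectively. Our reference for these groups and their automorphisms is \cite{GLS3}.

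We use two consequences of the Borel--Tits Theorem \cite[3.1.3, 3.1.4]{GLS3}. If $a$ normalizes an $r$-subgroup $R\ne1$ of $N$, then $a$ normalizes a proper parabolic subgroup $P$ of $N$ with $R\le O_r(P)$. Also, for a proper parabolic subgroup $P$, no non-trivial $r'$-element of $G$ centralizes $O_r(P)$.

Let $I$ be the set of nodes of the diagram of the $BN$-pair of $N$, and let $\rho$ be the permutation of $I$ induced by $a$. If $P$ is parabolic of type $J\subset I$, then $O^{r'}(P/O_r(P))$ modulo its centre is a direct product of groups $L_K$ of Lie type, one for each connected component $K$ of $J$. Call $K$ \emph{small} if $L_K$ is soluble. In that case $K$ is a single node and $L_K$ is $\Sym(3)$, $\Alt(4)$ or $\PSU_3(2)$. The groups with $|I|=2$ which have a small node form the set
\[\mathcal R=\{\PSL_3(3),\,\mathrm G_2(3),\,\PSU_4(2),\,\PSU_4(3),\,\PSU_5(2),\,\tri(2),\,\tri(3)\}.\]
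When $P$ is $a$-invariant, $n$ denotes the length of the $\rho$-orbit of $K$, and $\alpha$ denotes the automorphism of $L_K$ induced by $a^n$. Note that $n\le3$, and that $n=3$ forces $p=3$.

\begin{Lem}\label{lem:levi}
Let $P$ be an $a$-invariant proper parabolic subgroup and let $K$ be a component of its type. Suppose that $n>1$ or $\alpha\ne1$. Then $K$ is small, and the following hold.
\begin{enumerate}[\rm(i)]
\item If $L_K\cong\Sym(3)$, then $p=3$ and $n\ne2$.
\item If $L_K\cong\Alt(4)$, view $\alpha$ in $\Sym(4)$. Then either $p=3$, $n$ is odd and $\alpha$ is a $3$-cycle; or $p=2$, $n=1$ and $\alpha\in O_2(\Alt(4))$; or $p=2$, $n=2$ and $\alpha\notin\Alt(4)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Suppose that $K$ is not small, so that $L_K'$ is simple. Lemma~\ref{lem:min}(ii) gives $n>1$. By Lemma~\ref{lem:components}, $n=2$, $L_K\cong\PSL_2(q)$ with $q=3^{2^m}$, and the field part of $\alpha$ generates $\Aut(\F_q)$. But here $N$ is untwisted and defined over $\F_q$, so the field part of $a^2$ is a square in $\Aut(\F_q)$. This is a contradiction.

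For $n>1$, parts (i) and (ii) follow from Lemma~\ref{lem:wreath}. For $n=1$ they are immediate in $\Sym(3)$ and $\Sym(4)$, once we note that the square of either class of odd permutations of $\Sym(4)$ contains elements of orders $2$ and $3$.
\end{proof}

\begin{Lem}\label{lem:parabolic}
Let $P\ne N$ be a minimal $a$-invariant parabolic subgroup, of type $J$.
\begin{enumerate}[\rm(i)]
\item If $J\ne\emptyset$, then $I\setminus J$ is a single $\rho$-orbit. Moreover, each component $K$ of $J$ is small, and $\alpha$ normalizes no Sylow $r$-subgroup of $L_K$.
\item If $J=\emptyset$ and $\rho$ is intransitive on $I$, then one of the following holds:
\begin{enumerate}[\rm(a)]
\item $\rho=1$, $N\in\mathcal R$, and $\alpha\ne1$ for some $a$-invariant parabolic subgroup whose type is a small node;
\item $\rho$ has order $2$ and $N=\PSL_4(3)$;
\item $\rho$ has order $3$ and $N=\mathrm P\Omega_8^+(q)$ with $q\le3$.
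\end{enumerate}
\end{enumerate}
\end{Lem}

\begin{proof}
(i) If $\alpha$ normalized a Sylow $r$-subgroup of $L_K$, the $\gen a$-conjugates of that subgroup would define a smaller $a$-invariant parabolic subgroup. So $\alpha$ normalizes none, and $K$ is small by Lemma~\ref{lem:levi}. Let $O$ be a $\rho$-orbit outside $J$ which is adjacent to a node $K$ of $J$. If $J\cup O\ne I$, apply Lemma~\ref{lem:levi} to the overgroup of $P$ of type $J\cup O$. The component containing $K$ is not small, so $a$ centralizes $L_K$, a contradiction.

(ii) Suppose that $\rho=1$. The chamber graph of the building of $N$ is connected and $a$ acts non-trivially on it. So $a$ fixes some chamber and acts non-trivially on one of its panels, of type $i$ say. By Lemma~\ref{lem:levi}, the node $i$ is small and lies in no connected proper subset of $I$ of size $2$. This gives (a).

Suppose that $\rho\ne1$. Every proper $\rho$-invariant subset of $I$ is the type of an $a$-invariant overgroup of $P$. By Lemma~\ref{lem:levi}, $\rho$ fixes each node in a non-small component of such a subset. Inspection of the diagrams, with $\PSL_4(2)$ excluded, leaves (b) and (c).
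\end{proof}

A few families will escape the general arguments, and we remove them now.

\begin{Lem}\label{lem:table}
None of the cases in the following table occurs. Here $m\ge1$. In {\rm(1)--(6)} we assume that $a^2$ induces a field automorphism of order $p^m$ modulo $\Inndiag(N)$. In {\rm(3)} we also assume that $c$ is odd, and in {\rm(7)} that $G=\Aut(N)$.
\[\begin{array}{c|c|c||c|c|c|c}
&N&p&X_0&c\le&d\ge&\delta\le\\ \hline
(1)&\PSL_2(2^{3^m})&3&\PGL_2(2)&6&7&1/2\\
(2)&\Sz(2^{5^m})&5&\Sz(2)&20&124&1/2\\
(3)&\PSU_3(2^{3^m})&3&\PGU_3(2)&27&56&1/2\\
(4)&\PSL_2(3^{3^m})&3&\PGL_2(3)&8&13&3/4\\
(5)&\PSL_2(5^{5^m})&5&\PGL_2(5)&120&1563&1/2\\
(6)&\Ree(3^{3^m})&3&\Ree(3)&27&703&1/2\\
(7)&\Sp_4(2^{2^m})&2&\Sz(2)&20&18&16/45
\end{array}\]
\end{Lem}

\begin{proof}
In each row the last three entries contradict Lemma~\ref{lem:mix}, so it suffices to justify them. The bounds on $d$ are in \cite{Lubeck,TZ}.

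We use Shintani descent \cite[Chapter 3]{Harper}. Let $X_0$ and $X=\Inndiag(N)$ be the fixed groups of Steinberg endomorphisms $F$ and $F^e$, and let $\sigma\in\Aut(X)$ be induced by $F$. There is a bijection $x\mapsto x_0$ from the $X$-classes in $X\sigma$ to the classes of $X_0$ such that $C_X(x)\cong C_{X_0}(x_0)$ and $x^e$ has the same order as $x_0$. In particular, if $e$ is a power of $p$, then $X\sigma$ and $X_0$ have the same proportion of $p$-elements. Taking suitable powers, the same holds for $X\sigma^i$ whenever $i$ is coprime to $e$.

In (1)--(6), take $x=a^2$. Then $c$ divides $|X_0|$, which gives the bound on $c$ in (1), (2), (3) and (5). In (4) and (6), the element $a$ is not a field automorphism of order $3^m$. This follows from Lemma~\ref{lem:min}(i) if $m=1$, and from Lemma~\ref{lem:min}(ii), applied to the subgroup defined over $\F_{27}$, if $m>1$. So either $x_0\ne1$, or $\gen a$ contains an involution of $C_X(a^2)\cong X_0$. Either way, $C_N(a)$ embeds in the centralizer of a non-trivial element of $X_0$, as required. Lemma~\ref{lem:mix} bounds $\delta$ except in (4), where $\delta\le2\cdot9/24$.

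In (7), take $x=a$ to bound $c$. The coset $Na^2$ descends to $\Sp_4(2)$, so $\delta=256/720$.
\end{proof}

\subsection{Cross characteristic}

Assume that $p\ne r$. The next proof adapts Gow's argument \cite{Gow} to cosets of $N$.

\begin{Lem}\label{lem:gow}
The prime $r$ divides $|C_N(a)|$.
\end{Lem}

\begin{proof}
Suppose not. We claim that $A^2$ contains every $r'$-element $g\ne1$ of $Na^2$. By \eqref{eq:prob}, it suffices to show that
\[\Sigma=\sum_{\theta\in\Theta}\theta(a)^2\omega_\theta\ne0,\qquad\text{where }\omega_\theta=\frac{|g^N|\,\theta(g^{-1})}{\theta(1)}.\]
The $\omega_\theta$ are values of central characters of $N\gen g$. We compute modulo a prime ideal over $r$.

Every $\theta$ other than the Steinberg character $\St$ lies in an $r$-block of $N$ of full defect \cite{Humphreys}. Its extension to $N\gen g$ then also lies in a block of full defect. As $g$ centralizes no Sylow $r$-subgroup of $N$, the min--max theorem \cite[Theorem 4.4]{Navarro} gives $\omega_\theta\equiv0$.

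The character $\St$ has an extension to $\Aut(N)$ with $\St(x)=\pm|C_N(x)|_r$ for all $r'$-elements $x$ \cite{Feit}. Thus $\omega_{\St}\not\equiv0$. Write $a=a_ra_{r'}$. The $r$-element $a_r$ acts on $C_N(a_{r'})$ with fixed group $C_N(a)$, so $C_N(a_{r'})$ is an $r'$-group. Hence $\St(a)\equiv\St(a_{r'})=\pm1$. So $\Sigma\not\equiv0$, proving the claim.

Write $a^2=h\sigma$, where $h\in\Inndiag(N)$ and $\sigma$ lies in the group of standard field and graph automorphisms. In that group $\sigma$ is a square and a $p$-element. Suppose that $C_N(\sigma)$ contains an element $s$ of prime order different from $p$ and $r$. Diagonal automorphisms preserve the semisimple classes of $N$, so $s^N$ is $a^2$-invariant. Hence $s$ commutes with a $p$-element $y\in Na^2$. By the claim $ys\in A^2$, a contradiction. So $C_N(\sigma)$ is a $\{p,r\}$-group, and in particular it is soluble.

Being a square, $\sigma$ involves no symmetry of $I$ of order $2$. So if $|I|\ge2$, then $C_N(\sigma)$ involves a group of Lie type of rank at least $2$ over $\F_r$, and is insoluble. If $N$ is a small Ree group, then $C_N(\sigma)$ contains the insoluble group $\Ree(3)$. If $N=\PSU_3(q)$ and $\sigma$ has even order, then $r$ is odd, $q$ is a square and $C_N(\sigma)$ contains $\Omega_3(r^2)$, which is also insoluble.

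In the remaining cases $C_N(\sigma)$ involves $\PSL_2(q_0)$, $\Sz(q_0)$ or $\PSU_3(q_0)$ for the relevant subfield $\F_{q_0}$. Solubility forces $q_0=r\le3$ and $\sigma\ne1$. Then $\sigma$ has odd order, being a square, and so $p$ is odd. Since $C_N(\sigma)$ is a $\{p,r\}$-group of even order, $r=2$. We are in case (1), (2) or (3) of Lemma~\ref{lem:table}, a contradiction.
\end{proof}

\begin{Prop}\label{prop:cross}
The case $p\ne r$ does not occur.
\end{Prop}

\begin{proof}
By Lemma~\ref{lem:gow} and the Borel--Tits Theorem, there is an $a$-invariant parabolic subgroup $P$ such that $U=O_r(P)$ satisfies $C_U(a)\ne1$. Shrinking $P$ enlarges $U$, so we may take $P$ to be a minimal $a$-invariant parabolic subgroup. Let $J$ be its type. Lemma~\ref{lem:coprime}(ii) and (iii) give
\begin{equation}\label{eq:U}
[U,a]\ne U\quad\text{and}\quad[Z(U),a^2]\ne1.
\end{equation}
In particular $|Z(U)|>3$.

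\smallskip
\emph{Step 1: $|I|\ge2$.} Suppose that $|I|=1$. Then $V=U/\Phi(U)$ is a one-dimensional space over a finite field. A Cartan subgroup $T\le P$ acts on $V$ by scalars, irreducibly over $\F_r$, and $a$ acts semilinearly. By \eqref{eq:U}, $C_V(a)\ne1$. Taking a fixed vector as basis, we see that $a$ acts as a field automorphism $\sigma$. Since $C_V(a^2)=C_V(a)$, the order of $\sigma$ is odd. Since $a^2$ does not centralize $U$, we have $\sigma\ne1$.

Thus $1<[V,a]<V$, and we may choose $t\in T$ with $[V,a^t]\ne[V,a]$. By Lemma~\ref{lem:abelian}, $|[V,aa^t]|>|[V,a]|$. But $aa^t=a^2[a,t]$ acts as $\sigma^2$ times a scalar of norm $1$ over the fixed field of $\sigma$. Hilbert's Theorem~90 now gives $|[V,aa^t]|=|[V,a]|$, a contradiction.

\smallskip
\emph{Step 2: $I\setminus J$ is not a $\rho$-orbit of length $2$.} Suppose that it is. By Lemmas~\ref{lem:parabolic}(i) and~\ref{lem:levi}(i), either $N$ is a linear group, or $J=\emptyset$ and $N$ is $\Sp_4(2^f)$ or $\mathrm G_2(3^f)$. In the first case $U/U'$ is a direct product of two subgroups interchanged by $a$. In the second, $U$ has an $a$-invariant series in which each factor is a product of a long and a short root group, and $a$ interchanges these. In both cases Lemma~\ref{lem:coprime}(iv) gives $U=[U,a]$, contrary to \eqref{eq:U}.

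\smallskip
\emph{Step 3: $J\ne\emptyset$.} Otherwise Steps 1 and 2 show that Lemma~\ref{lem:parabolic}(ii) applies. Then $|Z(U)|\le3$, unless $N=\mathrm G_2(3)$ and $Z(U)$ is a product of two $a$-invariant root groups of order $3$. In all cases $a^2$ centralizes $Z(U)$, contrary to \eqref{eq:U}.

\smallskip
By Lemma~\ref{lem:parabolic}(i) and Step 2, one of the following now holds:
\begin{itemize}
\item $N\in\mathcal R$ and $J$ is a small node;
\item $N$ is $\PSL_4(3)$, $\Sp_6(2)$, $\PSp_6(3)$, $\Omega_7(3)$ or $\mathrm P\Omega_8^+(q)$ with $q\le3$, and $J$ is the set of end nodes;
\item $N=\mathrm P\Omega_8^+(q)$ with $q\le3$, $\rho$ has order $3$ and $J$ is the central node.
\end{itemize}
If $N$ is unitary, or if $J$ is the set of end nodes of $\mathrm D_4$, then $|Z(U)|\le3$, which is impossible. Also $G$ is not $\Sp_6(2)$ or $\tri(2)$, since all elements of these groups are real \cite{Atlas}.

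\smallskip
\emph{Step 4: $r=3$.} If $r=2$, then $p=3$ by Lemma~\ref{lem:levi}(i), and two cases remain. Suppose that $N=\tri(2)$ and $a\notin N$. Then $P/U\cong7\times\Sym(3)$, and $a$ acts non-trivially on the factor of order $7$. If $Y$ is the preimage of this factor, then $[U,Y]=U$, so $[Y,a]=Y$. Lemma~\ref{lem:coprime}(ii), applied to the $3'$-group $Y$, gives $C_U(a)=1$, a contradiction.

Suppose that $N=\Omega_8^+(2)$ and $J$ is the central node. Let $U=U_1>U_2>U_3>1$ be the filtration by levels. Then $U_1/U_2=V_1\times V_2\times V_3$ with $|V_i|=4$, and $U_2/U_3$ is the direct product of the three groups $[V_i,V_j]$ of order $2$. The element $a$ permutes each of these triples cyclically. For $1\ne v\in V_1$ we have $[V_1,v^{-1}v^a]=[V_1,V_1^a]$ in $U_2/U_3$. So the $a$-invariant normal subgroup $[U,a]$ covers $U_2/U_3$. As $a$ has a non-trivial fixed point on $U_2/U_3$, this contradicts Lemma~\ref{lem:coprime}(ii).

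\smallskip
\emph{Step 5: the final contradiction.} Since $p\ne3$, Lemma~\ref{lem:levi}(ii) gives $p=2$. So $a$ is a $2$-element.

Suppose that $\rho=1$. Then $N$ is $\tri(3)$ or is untwisted over $\F_3$, and so $a\in X=\Inndiag(N)$. As $|U|$ is odd, $a$ lies in a Levi complement $L$ of $N_X(P)$. Put $M=O^{3'}(L)$, a central product of copies of $\SL_2(3)$ and $\PSL_2(3)$. By Lemma~\ref{lem:levi}(ii), $a=xy$ with $x\in O_2(M)$ and $y\in C_L(M)$. Here $y$ is a $2$-element of a Cartan subgroup of $X$. Such a subgroup is an elementary abelian $2$-group or is $26\times2$, so $y^2=1$. Since $x$ is real in $M$, the element $a$ is real, contrary to Lemma~\ref{lem:min}(i).

Hence $\rho\ne1$, $N=\PSL_4(3)$, and $J$ consists of the two end nodes. Identify $U$ with the space of $2\times2$ matrices over $\F_3$. Then $a$ acts as $Y\mapsto gY^{\mathsf T}h$ for some $g,h\in\GL_2(3)$, and $\alpha$ is the image of $gh^{\mathsf T}$ in $\PGL_2(3)$. Let $Y\ne0$ be fixed by $a$. If $Y$ is invertible, then $\det(gh^{\mathsf T})=1$, so $\alpha\in\Alt(4)$, contrary to Lemma~\ref{lem:levi}(ii). If $Y$ has rank $1$, then $\alpha$ fixes the column space of $Y$, contrary to Lemma~\ref{lem:parabolic}(i).
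\end{proof}

\subsection{Defining characteristic}

From now on $p=r$.

\begin{Lem}\label{lem:borel}
The element $a$ normalizes a Borel subgroup of $N$, and $\rho$ is transitive on $I$.
\end{Lem}

\begin{proof}
The order of $C=C_N(a^2)$ is divisible by $p$, and $[C,a]\le O_p(C)$ by Lemma~\ref{lem:real}. So $a$ normalizes a non-trivial $p$-subgroup of $N$, and hence a proper parabolic subgroup. In Lemma~\ref{lem:parabolic}(i) we would have $p\le3$, and $\alpha$ would be a $p$-element: this is clear for $p=2$, and follows from Lemma~\ref{lem:levi}(ii) for $p=3$. But a $p$-element normalizes a Sylow $p$-subgroup of $L_K$. So $a$ normalizes a Borel subgroup. Suppose that $\rho$ is intransitive, and apply Lemma~\ref{lem:parabolic}(ii).

If $p=2$, we are in case (a), and Lemma~\ref{lem:levi}(i) leaves only $N=\PSU_5(2)$ and $L_K\cong\PSU_3(2)$. The element $a$ centralizes the Levi factor $\PSL_2(4)$ at the other node, so $a\in N$. Then $\alpha$ is a non-trivial $2$-element of $L_K\cong3^2{:}Q_8$. It is real, contrary to Lemma~\ref{lem:real}.

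So $p=3$. Case (b) is excluded by Lemma~\ref{lem:levi}(ii). In case (a), $a$ induces an automorphism of order $3$ on a Levi factor $\SL_2(3)$. In case (c), $a$ permutes the factors of a Levi section $\SL_2(3)\circ\SL_2(3)\circ\SL_2(3)$. Either way, $a$ acts non-trivially on an extraspecial $2$-group, contrary to Lemma~\ref{lem:coprime}(iii).
\end{proof}

Let $B=UT$ be an $a$-invariant Borel subgroup, where $U=O_p(B)$. The element $a$ acts on $T\cong B/U$. Put $T_0=C_T(a^2)$. By Lemma~\ref{lem:coprime}(i), $a$ centralizes $T_0$. The element $a^2$ acts on $T$ as a field automorphism of $p$-power order, whose fixed field we denote by $\F_{q_1}$.

\begin{Lem}\label{lem:ranktwo}
We have $|I|=1$.
\end{Lem}

\begin{proof}
Otherwise $N$ is $\PSL_3(q)$, $\Sp_4(2^f)$ or $\mathrm G_2(3^f)$. The group $T$ is generated by the images of two fundamental coroots $h_1$ and $h_2$, and $a$ interchanges these images. For $\lambda\in\F_{q_1}^*$ we have $h_1(\lambda)\in T_0$, so $h_1(\lambda)=h_1(\lambda)^a$ lies in both images. For $\Sp_4(2^f)$ and $\mathrm G_2(3^f)$ the images intersect trivially. So $q_1=2$, and we are in case (7) of Lemma~\ref{lem:table}, which is impossible.

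For $\PSL_3(q)$, let $\sigma$ be the field part of $a$, so that $h_1(\lambda)^a=h_2(\lambda^\sigma)$. The equation $h_1(\lambda)=h_2(\lambda^\sigma)$ modulo scalars gives $\lambda^3=1$ and $\lambda^\sigma=\lambda$. Hence $q_1\in\{2,4\}$, and the $2$-elements $\sigma$ and $\sigma^2$ have the same fixed field. Therefore $\sigma=1$ and $N=\PSL_3(4)$. Now $a^2\in N$, $\delta=64^2/20160<1/4$ and $d=20$, so Lemma~\ref{lem:mix} gives $c>32$. But $C_N(a)$ centralizes an involution of $N$, and so lies in a Sylow $2$-subgroup, of order $64$. Thus $a$ centralizes a Sylow $2$-subgroup of $N$, which contradicts $\rho\ne1$.
\end{proof}

\begin{Prop}\label{prop:defining}
The case $p=r$ does not occur.
\end{Prop}

\begin{proof}
By Lemma~\ref{lem:ranktwo}, $N$ is $2$-transitive on its Borel subgroups and $T$ is cyclic. Write $T=B\cap B^-$. There exist $b,b'\in A$ with $B^b=B^-$ and $(B^-)^{b'}=B$. Write $b=ux$ and $b'=x'u'$, where $u,u'\in U$ and each of $x,x'\in Na$ interchanges $B$ and $B^-$. For $t\in T$, the $p$-element $b^tb'$ normalizes $B$ and is congruent to $[t,x^{-1}]xx'$ modulo $U$. So $[T,x]\,xx'$ consists of $p$-elements.

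The element $xx'$ acts on $T$ as $a^2$ does. It follows that $[T_0,x]\le[T,x]\cap T_0=1$. The action of $x$ on $T$ is the product of the actions of $a$ and of the Weyl reflection $w$. Since $a$ centralizes $T_0$, so does $w$.

Suppose that $N$ is $\PSL_2(q)$, $\Sz(q)$ or $\Ree(q)$. Then $w$ inverts $T$, so $|T_0|\le2$ and $q_1=p\le5$. The field part of $a^2$ therefore generates the non-trivial $p$-group $\Aut(\F_q)$. As it is a square, $p$ is odd. This is case (4), (5) or (6) of Lemma~\ref{lem:table}, a contradiction.

Hence $N=\PSU_3(q)$ with $q=p^f$. Here $T=\F_{q^2}^*/Z$, where $|Z|=\gcd(3,q+1)$, and $w$ acts by $\lambda\mapsto\lambda^{-q}$. For $\lambda\in\F_{q_1}^*$ we obtain $\lambda^{q+1}\in Z\cap\F_q=1$. So $q_1-1$ divides $q+1$. The field part of $a^2$ is a square in $\Aut(\F_{q^2})$, so it fixes $\F_{p^2}$. Thus $p^2-1$ divides $q+1$, which forces $p=2$ and $f$ odd. Then the field part of $a^2$ is trivial, and $q^2-1$ divides $q+1$. So $q=2$ and $N$ is not simple.
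\end{proof}

\section{Alternating groups and sporadic simple groups}\label{sec:other}

\begin{Lem}\label{lem:alt}
The group $N$ is not $\Alt(n)$ with $n\ne6$.
\end{Lem}

\begin{proof}
Suppose that it is. Since $a$ is not real, $a$ is an even permutation whose cycles have distinct odd lengths. So $p$ is odd and these lengths are powers of $p$. The $5$-cycles of $\Alt(5)$ are real, so we may assume that $(1,2,\dots,l)$ is a cycle of $a$ with $l\ge7$. Replace this cycle by $(2,3,4,1,5,6,7,\dots,l)$ or by $(2,3,4,1,6,5,7,\dots,l)$. The two resulting permutations are conjugate by a transposition, so one of them, say $b$, lies in $A$. Then $ab$ interchanges $1$ and $3$, and so it has even order. This is a contradiction.
\end{proof}

\begin{Prop}\label{prop:sporadic}
The group $N$ is neither a sporadic simple group nor $\Tits$.
\end{Prop}

\begin{proof}
Suppose otherwise. We take conjugacy classes, character degrees and maximal subgroups from \cite{Atlas}, and involution centralizers from \cite{Atlas} and \cite[Tables 5.3]{GLS3}. Recall that $a$ is not real and does not have prime order.

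Suppose first that $p$ is odd and $a$ has order $2p^j$. Let $t$ be the involution in $\gen a$. By Lemma~\ref{lem:min}(iii), $a$ lies in the soluble radical of $C_G(t)$. This radical is a $2$-group unless $N$ is one of
\[\mathrm M_{11},\ \mathrm M_{12},\ \mathrm M_{22},\ \mathrm{He},\ \mathrm J_4,\ \mathrm{Fi}_{22},\ \mathrm{Fi}_{23},\ \mathrm{Fi}_{24}',\ \Tits .\]
In those cases its non-trivial elements of odd prime power order have order $3$ or $5$, and all elements of $G$ of order $6$ or $10$ are real. This contradiction shows that $a$ is a $p$-element.

Now $a^2\in N$ and $\delta\le\frac12$, by Lemma~\ref{lem:mix} for odd $p$ and by inspection for $p=2$. So Lemma~\ref{lem:mix} gives $c>d$.

Suppose that $G=N$ is sporadic. The only non-real elements of composite prime power order with $c>d$ are the elements of order $9$ in $\mathrm{McL}$. For these $c=27$, $d=22$ and $\delta<1/10$, contrary to Lemma~\ref{lem:mix}.

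Suppose that $N$ is sporadic and $G\ne N$, so that $p=2$. If $N$ is $\mathrm M_{12}$, $\mathrm M_{22}$ or $\mathrm{HS}$, then all $2$-elements of $G\setminus N$ are real. In each other case $G$ has the following subgroup $H$ of odd index, whose soluble radical lies in $N$.
\[\begin{array}{c|c||c|c}
N&H&N&H\\ \hline
\mathrm J_2,\ \mathrm J_3&2^{1+4}.\Sym(5)&\mathrm{O'N}&4.\PSL_3(4).2^2\\
\mathrm{McL}&2.\Sym(8)&\mathrm{Fi}_{22}&2^{10}{:}\mathrm M_{22}{:}2\\
\mathrm{Suz}&2^{1+6}.\PSU_4(2).2&\mathrm{HN}&2^{1+8}.(\Alt(5)\times\Alt(5)).2^2\\
\mathrm{He}&2^{1+6}.\PSL_3(2).2&\mathrm{Fi}_{24}'&2^{1+12}.3.\PSU_4(3).2^2
\end{array}\]
We may assume that $a\in H$. Lemma~\ref{lem:min}(iii) then gives $a\in N$, a contradiction.

Finally, let $N=\Tits$. Then $p=2$, since $N$ has no elements of order $9$, $25$ or $169$. A non-real $2$-element of $G$ either has $c\le32$, or has order $4$ and $c=640$.

Suppose that $c\le32$. The non-trivial irreducible characters of $N$ of degree less than $78$ are two complex conjugate pairs, of degrees $26$ and $27$. Those which lie in $\Theta$ therefore satisfy $|\theta(a)|^2\le31/2$. So the sum in Lemma~\ref{lem:mix} is at most $31\cdot(31/2)/26^2<1$, contrary to $\delta\le\frac12$.

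Hence $a$ has order $4$ and centralizes an element of order $5$. The centralizer of the latter in $G={}^2\mathrm F_4(2)$ has order $100$, so $a$ normalizes a Sylow $5$-subgroup. It acts on this subgroup as a reflection of order $4$. So $a$ maps to a $4$-cycle in the quotient $\Sym(4)$ of the Sylow normalizer $5^2{:}4\Sym(4)$. Two $4$-cycles can have a product of order $3$, and this is the final contradiction.
\end{proof}

\section{Proofs of the theorems and corollaries}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the classification of finite simple groups, Propositions~\ref{prop:cross}, \ref{prop:defining} and~\ref{prop:sporadic} and Lemma~\ref{lem:alt} leave no possibility for a minimal counterexample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Part (i) and the first assertion of (ii) follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:reduction}.

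For the examples in (ii), take $S=\PSL_2(3^{2^m})$ and $\alpha$ as in Theorem~\ref{thm:LO}. Put $a=(\alpha,1)\tau\in\Aut(S)\wr\gen\tau$, where $\tau$ has order $2$, and let $G=(S\times S)\gen a$ and $A=a^G$. (For $m=1$ this group appears in \cite{LO}, for another purpose.) Then $A$ is a class of $2$-elements which generates $G$. Moreover
\[A^2\subseteq a^2(S\times S)=\alpha S\times\alpha S,\]
and this set consists of $2$-elements.

In (iii), $Q$ is soluble by (i), and $O_p(Q)=1$. Put $\ov Q=Q/F(Q)$. Proposition~\ref{prop:sol}, applied to $Q$, gives $\ov a^{\,p^{n-1}}\in O_p(\ov Q)$ for all $a\in A$. If $n=1$, then $\ov Q$ is a $p$-group. By Lemma~\ref{lem:central}, a maximal abelian normal subgroup of $\ov Q$ then contains the image of $A$, so $\ov Q$ is elementary abelian. If $n>1$, then $\ov Q/O_p(\ov Q)$ satisfies the hypothesis of (iii) with $n-1$ in place of $n$. By induction its Fitting height is at most $2n-2$, so that of $Q$ is at most $2n$.
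\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:even}]
Apply Theorem~\ref{thm:A} to the normal subset $B=A^{k/2}$. For $a,b\in A$ we have $a^{-1}b=a^{-k/2}(a^{k/2-1}b)\in\gen B$, so $\gen A/\gen B$ is cyclic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eight}]
This is immediate from Theorem~\ref{thm:main} and Lemma~\ref{lem:reduction}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{Feit} W. Feit, Extending Steinberg characters, \emph{Contemp. Math.} 153 (1993), 1--9.

\bibitem{Gorenstein} D. Gorenstein, \emph{Finite groups}, 2nd ed., Chelsea, 1980.

\bibitem{GLS3} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{Gow} R. Gow, Commutators in finite simple groups of Lie type, \emph{Bull. London Math. Soc.} 32 (2000), 311--315.

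\bibitem{Gowers} W. T. Gowers, Quasirandom groups, \emph{Combin. Probab. Comput.} 17 (2008), 363--387.

\bibitem{Gross} F. Gross, Solvable groups admitting a fixed-point-free automorphism of prime power order, \emph{Proc. Amer. Math. Soc.} 17 (1966), 1440--1446.

\bibitem{GM} R. M. Guralnick and G. Malle, Variations on the Baer--Suzuki theorem, \emph{Math. Z.} 279 (2015), 981--1006.

\bibitem{GMN} R. M. Guralnick, G. Malle and G. Navarro, Self-normalizing Sylow subgroups, \emph{Proc. Amer. Math. Soc.} 132 (2004), 973--979.

\bibitem{GMT} R. M. Guralnick, G. Malle and P. H. Tiep, Products of conjugacy classes in finite and algebraic simple groups, \emph{Adv. Math.} 234 (2013), 618--652.

\bibitem{GN} R. M. Guralnick and G. Navarro, Squaring a conjugacy class and cosets of normal subgroups, \emph{Proc. Amer. Math. Soc.} 144 (2016), 1939--1945.

\bibitem{GR} R. M. Guralnick and G. R. Robinson, On extensions of the Baer--Suzuki theorem, \emph{Israel J. Math.} 82 (1993), 281--297.

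\bibitem{HH} P. Hall and G. Higman, On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem, \emph{Proc. London Math. Soc.} (3) 6 (1956), 1--42.

\bibitem{Harper} S. Harper, \emph{The spread of almost simple classical groups}, Lecture Notes in Math. 2286, Springer, 2021.

\bibitem{Humphreys} J. E. Humphreys, Defect groups for finite groups of Lie type, \emph{Math. Z.} 119 (1971), 149--152.

\bibitem{LOST} M. W. Liebeck, E. A. O'Brien, A. Shalev and P. H. Tiep, The Ore conjecture, \emph{J. Eur. Math. Soc.} 12 (2010), 939--1008.

\bibitem{Lubeck} F. L\"ubeck, Smallest degrees of representations of exceptional groups of Lie type, \emph{Comm. Algebra} 29 (2001), 2147--2169.

\bibitem{LO} A. Lucchini and N. Otmen, $p$-elements in profinite groups, arXiv:2406.19766.

\bibitem{Navarro} G. Navarro, \emph{Characters and blocks of finite groups}, Cambridge University Press, 1998.

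\bibitem{PS} C. Parker and J. Saunders, Squares of conjugacy classes and a variant on the Baer--Suzuki Theorem, arXiv:2210.06962.

\bibitem{PS2} C. Parker and J. Saunders, Expansion of normal subsets of odd-order elements in finite groups, arXiv:2507.07529.

\bibitem{Shult} E. E. Shult, On groups admitting fixed point free abelian operator groups, \emph{Illinois J. Math.} 9 (1965), 701--720.

\bibitem{TZ} P. H. Tiep and A. E. Zalesskii, Minimal characters of the finite classical groups, \emph{Comm. Algebra} 24 (1996), 2093--2167.

\bibitem{TV} H. P. Tong-Viet, Orders of commutators and products of conjugacy classes in finite groups, arXiv:2507.10882.

\end{thebibliography}

\end{document}
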